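\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}

\newcommand{\R}{\mathbf{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{Affine bloomings of convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every convex polyhedron, once it has been stretched enough in any given direction, can be cut along edges and opened into a net by a continuous motion without collisions, in which the faces stay rigid and no dihedral angle decreases. This strengthens a theorem of Ghomi, which provides a net, but no motion, for directions in general position. For a polyhedron with $n$ vertices, a stretching factor $O(n)$ suffices in a suitable direction. We also construct an affine image in which every monotone spanning tree admits such a motion.
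\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

D\"urer's problem \cite{shephard,do:book} asks whether a convex polyhedron can be cut along edges and laid flat in one piece without overlaps. Barish \cite{barish} has recently given a counterexample. On the other hand, Ghomi \cite{ghomi} showed that such a net always exists after an affine stretching. His theorem concerns only the final planar figure, and leaves open whether rigid faces can travel there without running into each other. Here we show that, for a suitable choice of cuts, they can. In particular, every combinatorial type of convex polyhedron has a model which can be folded from one rigid sheet, cut and hinged only along its edges.

A \emph{convex polyhedron} $P$ is the boundary of a three-dimensional convex polytope $K\subset\R^3$. A \emph{cut tree} $T$ will always be a spanning tree of the edge graph of $P$. Its edges are the \emph{cuts}, and the other edges are the \emph{hinges}. Gluing the faces along the hinges alone gives a disk $P_T$, with a projection $x\mapsto\bar x$ onto $P$. A \emph{position} is a continuous map $X\colon P_T\to\R^3$ which on each face $F$ has the form $X(x)=g_F(\bar x)$, for a proper rigid motion $g_F$. The position in which all hinges are flat is the \emph{unfolding}, and it is \emph{simple} if it is one-to-one. Following \cite{mp,bloom}, we say that $P$ \emph{blooms} along $T$ if the unfolding is simple and is joined to the projection by a continuous family of positions, each one-to-one on $P-T$, along which no dihedral angle at a hinge decreases.

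Let $u$ be a unit vector and $h:=\langle\cdot,u\rangle$. The \emph{top} and \emph{bottom levels} of $P$ are the sets where $h$ is largest and smallest. If both are points, $P$ is in \emph{general position}. Vertices outside these levels are \emph{middle vertices}. We call $T$ \emph{monotone} if exactly one cut descends from the top level, exactly one descends from each middle vertex, and the remaining cuts lie in the top or bottom level. In general position this agrees with the definition in \cite{ghomi}. Let $P^\lambda$, $T^\lambda$ be the images of $P$, $T$ under the linear map which fixes $u$ and multiplies $u^\perp$ by $1/\lambda$. By \cite[Thm.~1.1]{ghomi}, if $P$ is in general position and $T$ is monotone, then the unfolding of $P^\lambda$ along $T^\lambda$ is simple for large $\lambda$. (That theorem also allows cuts across faces, which we do not consider.) Let $\sigma(P,u)$ be the largest tangent of the acute angle between $u$ and an edge of $P$ not orthogonal to $u$. We prove:

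\begin{thm}\label{thm:main}
Let $P$ be a convex polyhedron and $u$ be any direction.
\begin{enumerate}
\item[(i)] For every monotone cut tree $T$, the unfolding of $P^\lambda$ along $T^\lambda$ is simple for all sufficiently large $\lambda$.
\item[(ii)] There is a monotone cut tree $T$ such that $P^\lambda$ blooms along $T^\lambda$ for all sufficiently large $\lambda$.
\item[(iii)] If no face of $P$ is orthogonal to $u$, then \textup{(ii)} holds for all $\lambda\geq C\sigma(P,u)$, where $C$ is an absolute constant.
\end{enumerate}
\end{thm}

Thus there is an absolute angle $\eps_0>0$ such that every convex polyhedron whose edges lie within $\eps_0$ of a fixed direction blooms, however many edges it has. If $P$ has $n$ vertices, then it has fewer than $3n$ edges, and for each unit edge direction $d$ the inequality $|\langle u,d\rangle|<1/(3n)$ holds on a fraction $1/(3n)$ of the sphere. So some $u$ satisfies none of these inequalities. Then no edge is orthogonal to $u$ and $\sigma(P,u)\leq 3n$, which gives:

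\begin{cor}
Every convex polyhedron with $n$ vertices blooms along a spanning tree of its edges after a stretching by a factor $O(n)$.\qed
\end{cor}

If the two directions orthogonal to $u$ may be scaled unequally, then the tree need not be chosen with any care:

\begin{thm}\label{thm:all}
Let $P$ be a convex polyhedron in general position with respect to $u$. There is an affine transformation $A$ such that $A(P)$ blooms along $A(T)$ for every monotone cut tree $T$ of $P$.
\end{thm}

After the preliminaries of Section \ref{sec:prelim}, we estimate in Section \ref{sec:gaps} the gaps which open along monotone cuts in a partly unfolded position. In Section \ref{sec:rolling} we define the tree and the motion for Theorem \ref{thm:main}; the motion is driven by a meridian sweeping across the sphere of normals. Section \ref{sec:proof} shows that it has no collisions. For Theorem \ref{thm:all} we press $P$ nearly flat. The limiting planar folding is studied in Section \ref{sec:flat}, and the proof is completed in Section \ref{sec:proof2}.

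The blooming problem is due to Connelly, and was recorded by Miller and Pak \cite[Conj.~9.12]{mp}. Biedl, Lubiw and Sun \cite{bls} found a net of a nonconvex polyhedron which cannot be folded rigidly. Demaine, Demaine, Hart, Iacono, Langerman and O'Rourke \cite{bloom} showed that every convex polyhedron blooms if cuts may cross the faces. With cuts confined to edges, bloomings are known for special classes: the polyhedra with skeletal cut loci of O'Rourke and V\^{\i}lcu \cite{ov}, and prismatoids, by recent work of Demaine and O'Rourke \cite{do:prismatoids}. As for stretching, Sert and Zamora \cite{sz} gave a short proof of Ghomi's theorem, which applies once all $N$ edges lie within $\pi/(20N)$ of $u$. Bian, Demaine and Madhukara \cite{bdm} unfolded tall prismatoids, where general position fails.

\begin{note}
Several of our tools have predecessors. For flat positions, Lemma \ref{lem:gaps} is essentially the arm lemma of \cite{sz}, and gaps are computed from small rotations about vertices in \cite{bg,orourke}. The ascents of Section \ref{sec:prelim} resemble Ghomi's dual branches. Keeping flattened faces in supporting planes, and stopping a hinge just short of flat, are ideas from \cite{bloom}. The proofs below do not depend on these works.
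\end{note}

\begin{note}
We do not know whether the map $A$ in Theorem \ref{thm:all} can always be taken to be a stretching along $u$, that is, whether part (ii) of Theorem \ref{thm:main} holds for every monotone tree. Nor do we know whether the hypothesis on faces in part (iii) is needed.
\end{note}

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic terminology}
We regard $u$ as pointing vertically upward, and view $P$ and the unit sphere from outside. Let $\nn(\theta)$ be the horizontal unit vector of longitude $\theta$, and $\bt(\theta):=u\times\nn(\theta)$. Longitudes increase to the right. Horizontal faces are \emph{caps}, and the others are \emph{lateral}. A lateral face $F$ has outward unit normal $\nu_F$ of longitude $\varphi_F$, and $\bt_F:=\bt(\varphi_F)$ points to the right along $F$. The \emph{longitude} of a face or of a supporting plane is that of its outward normal. Stretching preserves longitudes.

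We call $P$ \emph{$\eps$-steep} if each nonhorizontal edge lies within an angle $\eps$ of the vertical. Thus $P^\lambda$ is $\eps$-steep for $\eps=\sigma(P,u)/\lambda$. Through Section \ref{sec:proof} we assume that $P$ is $\eps$-steep with $\eps$ small, and that $T$ is monotone. In Sections \ref{sec:prelim}--\ref{sec:proof} the constants in $O(\cdot)$ are absolute. We write $\Rot(w,a)$ for the right-handed rotation through the angle $a$ about the unit vector $w$.

\subsection{The sphere of normals}
The normals of the supporting planes at an edge $e$ form an arc $c_e$, whose length $\delta_e$ is the exterior dihedral angle. Those at a vertex $v$ form a convex spherical polygon $N_v$. A middle vertex has both an ascending and a descending edge, so its polygon lies in the \emph{belt} of latitudes $[-\eps,\eps]$. These polygons have disjoint interiors, and hence total area at most $4\pi\eps$. When a nonhorizontal edge is crossed from left to right, the longitude increases strictly along its arc. When a horizontal edge between lateral faces is crossed downward, the longitude is constant and the latitude decreases.

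For a spherical path $c$ made of great circle arcs $c_1,\dots,c_k$, put $\Lambda(c):=\Lambda(c_1)\cdots\Lambda(c_k)$, where $\Lambda(c_i)$ is the rotation about the pole of $c_i$ which carries its end to its start. This is the inverse of parallel transport. So by the Gauss--Bonnet theorem, if $c$ starts at $\nu$ and runs clockwise around a convex polygon of area $a$, then
\begin{equation}\label{eq:gb}
\Lambda(c)=\Rot(\nu,a).
\end{equation}
If the longitude changes by $\Delta$ along a piece of the arc of a nonhorizontal edge, then the rotation of that piece is $\Rot(u,-\Delta)+O(\eps|\Delta|)$. Hence, if $c$ consists of such pieces and the longitude changes monotonically along it by $\Delta$, with $|\Delta|\leq2\pi$, then
\begin{equation}\label{eq:vertical}
\Lambda(c)=\Rot(u,-\Delta)+O(\eps).
\end{equation}
A meridian arc in the belt has $\Lambda=I+O(\eps)$.

\subsection{Ascents and levels}\label{subsec:ascents}
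Counting edges shows that $T$ contains a spanning path of the top level and one of the bottom level. So each cap has exactly one hinge. Let $S_T\subset P_T$ be the union of the lateral faces. The \emph{trunk} is the path of cuts which descends from the top level to the bottom level. The lateral faces which reach the top level are hinged in a row, beginning on the right of the trunk. The first of them is the \emph{root}.

Any two faces are joined by a unique \emph{chain} of hinged faces. For each lateral face $F$ other than the root, \emph{the first hinge on the chain from $F$ to the root contains a highest point of $F$}. This is clear if $F$ reaches the top level. Otherwise, if the top of $F$ is an edge, then that edge is a hinge to a higher face. If it is a vertex $v$, then, turning about $v$ away from the cut which descends from $v$, we cross only hinges until we come to a face which rises above $v$. These rules lead from every face to the root, which proves the claim.

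Each point of a lateral face is joined to the top of that face by a segment within $\eps$ of the vertical. Perturbing such segments, we join any $x\in S_T$ to the top level by a polygonal path whose segments lie within $2\eps$ of $u$, and which, apart from its ends, avoids the cuts and crosses hinges transversally. We call it an \emph{ascent} from $x$. A height is \emph{generic} if it is not the height of a vertex. We assume that ascents cross nonhorizontal hinges at generic heights.

Each level set of $h$ in $S_T$ is a sequence of arcs, ordered from left to right starting at the trunk. Consecutive arcs are separated by a cut off the trunk. At the height of a vertex below the top level we use the limit of this description from above, in which some arcs may be points.

\subsection{Opening angles}
Suppose that an edge $e$ between faces $F$, $F'$ has been assigned an \emph{opening angle} $\alpha_e\in[0,\delta_e]$. Let $\rho(F,F')$ be the linear rotation about the direction of $e$ which turns $\nu_{F'}$ toward $\nu_F$ through $\alpha_e$. The opening angles of the hinges determine a position up to a rigid motion: the linear parts $R_F$ of the motions $g_F$ satisfy
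$$
R_{F'}=R_F\,\rho(F,F')
$$
across each hinge. We will also assign opening angles to the nonhorizontal cuts off the trunk. They have no effect on the position, and serve only for computation.

\section{Gaps Along Monotone Cuts}\label{sec:gaps}

Let $v$ be a middle vertex off the trunk, and $e$ be the cut descending from it, with left face $F$ and right face $F'$. The \emph{gap} at $y\in e$ is $J_e(y):=g_{F'}(y)-g_F(y)$. Let $F,F_1,\dots,F_j=F'$ be the faces at $v$ in clockwise order, and set
\begin{gather*}
H_e:=R_{F'}\,\rho(F',F)\,R_F^{-1},\\
Q_v:=R_F\,\rho(F,F_1)\rho(F_1,F_2)\cdots\rho(F_j,F)\,R_F^{-1}.
\end{gather*}
On the way from $F$ to $F'$ we cross the cuts $e_1,\dots,e_k$ which enter $v$ from above, each from left to right, and otherwise only hinges. Therefore
\begin{equation}\label{eq:recursion}
H_e=H_{e_k}\cdots H_{e_1}Q_v,\qquad J_e(v)=J_{e_1}(v)+\dots+J_{e_k}(v).
\end{equation}
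In particular $H_e$ is a product with one factor $Q_w$ for each vertex $w$ whose descending path in $T$ contains $e$.

Let $\nn$ be a horizontal unit vector, $\bt:=u\times\nn$, and $\eta\geq\eps$. A position is \emph{$\eta$-regular} with respect to $\nn$ if:
\begin{enumerate}
\item[(R1)] $\|R_Fu-u\|\leq\eta$ for every lateral face $F$;
\item[(R2)] each $Q_v$ has the form $\Rot(\nn_v,a_v)\Rot(-\bt_v,\ell_v)$, where $\nn_v$, $\bt_v$ are within $\eta$ of $\nn$, $\bt$, the angles $a_v$, $\ell_v$ are nonnegative, and $\sum_v(a_v+\ell_v)\leq\eta$.
\end{enumerate}
We always take $\eta$ smaller than a suitable absolute constant. A vector is \emph{forward} if it is zero or makes an angle $O(\eta)$ with the quadrant spanned by $\bt$ and $\nn$. It is \emph{downward} if it is zero or makes an angle $O(\eta)$ with $-u$. A sum of any number of vectors of one kind is again of that kind, and vanishes only if all its terms do. A nonzero downward vector cannot be cancelled by adding or subtracting a forward one. By (R1), if $y\neq x$ lies on an ascent from $x$, then $X(x)-X(y)$ is downward and nonzero.

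\begin{lem}\label{lem:gaps}
In an $\eta$-regular position every gap is forward. If $e$ descends from $v$ and $a_v>0$, then $J_e(y)\neq0$ for all $y\in e-\{v\}$.
\end{lem}
\begin{proof}
Let $d$ be the unit downward direction of $e$. Since $\rho(F,F')d=d$,
$$
J_e(y)=J_e(v)+\|y-v\|\,(H_e-I)R_Fd.
$$
Let $a$, $\ell$ be the sums of $a_w$, $\ell_w$ over the factors of $H_e$. By (R2), $H_e-I$ differs by $O(\eta(a+\ell))$ from the cross product with $a\nn-\ell\bt$. By (R1), $R_Fd=-u+O(\eta)$. Thus
$$
(H_e-I)R_Fd=a\bt+\ell\nn+O(\eta(a+\ell)).
$$
This vector is forward, and is nonzero if $a>0$. The lemma now follows from \eqref{eq:recursion} by induction down the tree.
\end{proof}

\begin{prop}\label{prop:criterion}
Suppose that $X$ is $\eta$-regular and $\|R_F\bt_F-\bt\|\leq\eta$ for every lateral face. Then $X$ is one-to-one on $S_T$ away from the cuts. If all $a_v>0$, it is one-to-one on all of $S_T$.
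\end{prop}
\begin{proof}
If $x$ lies to the left of $x'$ on a level, then $X(x')-X(x)$ is a sum of images of horizontal segments and of gaps, all of which are forward. It is nonzero if a segment of positive length or a nonzero gap occurs. If $x'$ is lower than $x$, we first ascend from $x'$ to the level of $x$, which contributes a nonzero downward vector.
\end{proof}

\begin{cor}\label{cor:net}
If $P$ has $N$ faces and $N\eps$ is small, then the unfolding satisfies all the hypotheses of Proposition \ref{prop:criterion}, with $\eta=O(N\eps)$.
\end{cor}
\begin{proof}
Put $\alpha_e=\delta_e$ for every edge. Place the unfolding in a vertical plane, so that $R_F\nu_F=\nn$ for all $F$, and $R_F\bt_F=\bt$ for the root. Across a hinge between lateral faces, $R_F\bt_F$ turns by at most $2\eps$. So $R_F\bt_F=\bt+O(N\eps)$ and $R_Fu=u+O(N\eps)$. Finally $Q_v=\Rot(\nn,\area N_v)$ by \eqref{eq:gb}.
\end{proof}

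\section{The Rolling Motion}\label{sec:rolling}

\subsection{The tree and the motion}
Choose the zero meridian so that it contains no normal of a lateral face, and take longitudes in $[0,2\pi)$. On each level of $P$ a unique point maximizes $\langle\cdot,\nn(0)\rangle$. These points form a descending edge path, which will be the trunk. Its edges and middle vertices are those whose sets $c_e$, $N_v$ meet the zero meridian inside the belt. At every other middle vertex, cut the \emph{rightmost} descending edge. Finally cut all edges of the top and bottom levels, except that in each cap we keep as a hinge one edge disjoint from the trunk. This gives a monotone cut tree $T$, whose construction commutes with stretching.

For $0<\theta<2\pi$ and $|b|\leq\pi/2$, let $\Phi=\Phi(\theta,b)$ consist of the points of the belt with longitude greater than $\theta$, together with those of longitude $\theta$ and latitude less than $b$. For every edge off the trunk and outside the top and bottom levels, set
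\begin{equation}\label{eq:rolling}
\alpha_e:=\operatorname{length}(c_e\cap\Phi).
\end{equation}
Let $\theta$ decrease from $2\pi$ until it is below the longitudes of all lateral faces. At the longitude of each such face, pause and raise $b$ from $-\pi/2$ to $\pi/2$. (The pauses matter only for horizontal edges.) Then each $\alpha_e$ grows continuously from $0$ to $\delta_e$. We call the resulting motion of $S_T$ the \emph{rolling motion}.

\subsection{Regularity}
First we compute the rotation around one vertex.

\begin{lem}\label{lem:vertex}
Let $N$ be a convex polygon in the belt on which the longitude, taken in $[0,2\pi)$, is continuous. Let $c:=\partial N\cap\Phi$, oriented clockwise. Up to end points, $c$ is empty, or is all of $\partial N$, or is a path from a point $p$ of the meridian $\theta$ to a lower point $q$ of that meridian. In the last case
$$
\Lambda(c)=\Rot(p,a)\Rot(-\bt(\theta),\ell),
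$$
where $a=\area(N\cap\Phi)$ and $\ell$ is the length of $pq$.
\end{lem}
\begin{proof}
The list of cases follows from convexity. In the last case, $c$ followed by the arc $qp$ bounds a convex polygon of area $a$, possibly degenerate. So $\Lambda(c)=\Rot(p,a)\Lambda(pq)$ by \eqref{eq:gb}. The rotation $\Lambda(pq)$ raises $q$ to $p$, so its axis is $\nn(\theta)\times u=-\bt(\theta)$.
\end{proof}

\begin{prop}\label{prop:regular}
After a rigid motion, each position of the rolling motion satisfies
\begin{equation}\label{eq:frames}
R_F=\Rot\big(u,\min\{0,\theta-\varphi_F\}\big)+O(\eps)
\end{equation}
for all lateral faces, and is $O(\eps)$-regular with respect to $\nn(\theta)$.
\end{prop}
\begin{proof}
For a middle vertex $v$, apply Lemma \ref{lem:vertex} to $N_v$ if $v$ is off the trunk, and otherwise to the part $N_v^+$ of $N_v$ on the right of the zero meridian. Call the resulting numbers $a_v$, $\ell_v$. In the first two cases of the lemma, let $a_v$ again be the area inside $\Phi$, and $\ell_v=0$. The polygons have disjoint interiors, so
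\begin{equation}\label{eq:mass}
\sum_v(a_v+\ell_v)=O(\eps).
\end{equation}
Off the trunk, $Q_v$ is conjugate to $\Lambda(\partial N_v\cap\Phi)$. Thus $\|Q_v-I\|\leq a_v+\ell_v$, and $\|H_e-I\|$ is at most the sum of these numbers over the factors of $H_e$.

For a trunk edge $e$ with right face $F$, let $c_e^+$ be the part of $c_e$ from the zero meridian to $\nu_F$, and put $G_e:=R_F\Lambda(c_e^+\cap\Phi)^{-1}$. Let $e'$ follow $e$ on the trunk, at the vertex $v$. Passing around the right side of $v$ gives
$$
G_{e'}=H_{e_k}\cdots H_{e_1}\,G_e\,\Lambda(\partial N_v^+\cap\Phi),
$$
where $e_1,\dots,e_k$ are the cuts which enter $v$ on that side. Normalize $G_e=I$ on the highest trunk edge. Each vertex contributes to at most one of these steps, so $G_e=I+O(\eps)$ along the whole trunk, by \eqref{eq:mass}.

Given a lateral face $F$, walk to it from a trunk edge $e$, moving right along a generic level. Then $R_F=HG_e\Lambda(c\cap\Phi)$. Here $c$ runs from the zero meridian to $\nu_F$ with increasing longitude, and $H$ is the product of the rotations $H_f$ of the cuts $f$ which we cross. Each vertex contributes to at most one of these, so $H=I+O(\eps)$. Now \eqref{eq:frames}, and with it (R1), follows from \eqref{eq:vertical}.

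For (R2), let $F$ be the face used to define $Q_v$, and $c=\partial N_v\cap\Phi$. If $c$ is empty, $Q_v=I$. If $c=\partial N_v$, then $Q_v=\Rot(R_F\nu_F,a_v)$, and $R_F\nu_F=\nn(\theta)+O(\eps)$. Otherwise $Q_v=W\Lambda(c)W^{-1}$ with $W=R_F\Lambda(c')^{-1}$, where $c'$ is the part of $c$ from $p$ to $\nu_F$ if $\nu_F\in\Phi$, and is empty if not. The path $c'$ consists of at most two pieces of monotone longitude and two meridian arcs. Hence $W=I+O(\eps)$ by \eqref{eq:vertical} and \eqref{eq:frames}. Since $p=\nn(\theta)+O(\eps)$, Lemma \ref{lem:vertex} and \eqref{eq:mass} give (R2).
\end{proof}

\subsection{Intact and loose faces}
Call a lateral face \emph{loose} if its normal lies in $\Phi$, and \emph{intact} otherwise. On each generic level the intact faces come first. The choice of rightmost edges is used only in part (i) of the next lemma.

\begin{lem}\label{lem:intact}
In every position of the rolling motion:
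\begin{enumerate}
\item[(i)] Intact faces $F$, $F'$ which share a hinge, or a nonhorizontal cut off the trunk, have $g_F=g_{F'}$.
\item[(ii)] Loose faces which share a hinge are mapped into a common plane.
\item[(iii)] If an intact face $F$ and a loose face $F'$ share a hinge $e$, then $X(F')$ lies in $g_F(\Sigma)$, for a supporting plane $\Sigma\supset e$ of $K$ of longitude $\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
The statements about hinges are immediate from \eqref{eq:rolling}. For cuts, order the normals by increasing longitude, breaking ties by decreasing latitude. Then $\Phi$ is a final segment. If the cut $e$ descends from a vertex $v$ off the trunk, then the normal of its right face is the last point of $N_v$. That face also contains the lower end of $e$. So the last points of the polygons $N_w$ do not decrease as we go down $T$, until the trunk is met. If the right face of $e$ is intact, it follows that $N_w\cap\Phi=\emptyset$ for every $w$ whose descending path contains $e$. Then $H_e=I$, $J_e=0$, and $\alpha_e=0$, which gives (i).
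\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $T$ be the tree of Section \ref{sec:rolling}, and $X$ be a position of the rolling motion, normalized as in Proposition \ref{prop:regular}. We first show that $X$ is one-to-one on $S_T$ away from the cuts, provided that $\eps$ is less than an absolute constant. Proposition \ref{prop:criterion} does not apply directly, because the intact part of a level may still turn through a large angle. We deal with that part by means of supporting planes.

\subsection{Cores and outer points}
For $x\in S_T$, let $s(x)$ be the length of the part of its level to the left of $x$. Let $s_\theta(z)$ be the length of the initial part of the level $z$ which lies in faces of longitude less than $\theta$. Both functions are continuous. We call $x$ \emph{inner} if $s(x)<s_\theta(h(x))$, and \emph{outer} otherwise. For each component $\mathcal I$ of the set $\{s_\theta>0\}$, the inner points with heights in $\mathcal I$ form a \emph{core}.

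By Lemma \ref{lem:intact}(i), each core has a rigid motion $g$ such that $X(x)=g(\bar x)$ on its closure, and $g_F=g$ for every intact face which meets a level in $\mathcal I$. The projection of the core to $P$ is bounded on the left by the trunk, and on the right by a path of nonhorizontal edges. So from any of its points we can reach any height in the closure of $\mathcal I$ by a monotone path within $2\eps$ of the vertical, without leaving the closure of that projection: take any such path in $P$, and follow the boundary if it is met. The image under $g$ of each segment of this path, directed down, is downward.

\begin{lem}\label{lem:outer}
If $y$, $y'$ are outer and $h(y')\leq h(y)$, then $X(y')-X(y)=d\pm f$, with $d$ downward and $f$ forward. Here $d\neq0$ if $h(y')<h(y)$. If $h(y')=h(y)$, then $d=0$, and $f\neq0$ unless $s(y')=s(y)$.
\end{lem}
\begin{proof}
Between two outer points of a level, all segments lie in faces with $\varphi_F\geq\theta$, for which $R_F\bt_F=\bt(\theta)+O(\eps)$ by \eqref{eq:frames}. Together with Lemma \ref{lem:gaps}, this settles the case of equal heights. In general, follow an ascent from $y'$. Whenever it is about to enter a core, follow instead the right boundary of that core to its top, and then begin a new ascent. The image of this route is a continuous, nearly vertical path, and we arrive at an outer point on the level of $y$.
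\end{proof}

\subsection{Supporting planes along an ascent}
Let $y$ be a point of a lateral face $F$, at a generic height. If $F$ is loose, let $\Sigma$ be the plane of $F$. If $F$ is intact, let $\Sigma$ be the unique supporting plane of longitude $\theta$ which touches $K$ at height $h(y)$. Define $E(y)$ as the image under $g_F$ of the open half-space which is bounded by $\Sigma$ and contains the interior of $K$. By Lemma \ref{lem:intact}, the definitions agree across a nonhorizontal hinge, and $E$ is the same for all intact faces on a given generic level.

As $y$ moves up an ascent, $E(y)$ can change only at the height $z$ of a vertex, and only if just above $z$ the ascent is in an intact face $F$. The boundary of $g_F^{-1}(E)$ then turns about a horizontal line at height $z$, with the latitude of its normal increasing. We count the intermediate half-spaces of such a turn among the values of $E$ along the ascent.

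\begin{lem}\label{lem:planes}
Let $x$ be an inner point which is not on a cut, and $g$ be the motion of its core. Then $X(x)$ does not lie in $g(\Sigma)$ for any supporting plane $\Sigma$ of $K$ of longitude $\theta$. Furthermore, $X(x)$ lies in every value of $E$ along an ascent from $x$.
\end{lem}
\begin{proof}
The first statement holds because $0<s(x)<s_\theta(h(x))$. It gives the second at the start of the ascent. Suppose that $E$ turns at a later point $y$, on entering or crossing the intact face $F$. The vector $X(x)-X(y)$ is downward and nonzero, so by (R1) the point $g_F^{-1}(X(x))$ is lower than $\bar y$, and hence lower than the axis of the turn. Below that axis the turning half-space only grows.
\end{proof}

\subsection{The lateral surface}
Let $x$, $x'$ be distinct points of $S_T$ which are not on cuts. We claim that $X(x)\neq X(x')$. If both are outer, this follows from Lemma \ref{lem:outer}. So let $x$ lie in a core, with interval $\mathcal I$ and motion $g$.

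Suppose that $h(x')\notin\mathcal I$. Move from $x$ toward the height of $x'$, inside the closure of the core, up to the end of $\mathcal I$. There $s_\theta=0$, so we reach an outer point. If $x'$ is inner, move from it toward $x$ in the same way. By Lemma \ref{lem:outer}, $\pm(X(x')-X(x))$ is a nonzero downward vector plus or minus a forward one, and so is not zero.

Now suppose that $h(x')\in\mathcal I$. If $x'$ lies in an intact face, then $X(x')=g(\bar x')\neq g(\bar x)$. Otherwise take ascents $\gamma$, $\gamma'$ from $x$, $x'$, which we let coincide from the first point where they meet, if any. Let $z_0$ be the height where $\gamma'$ first meets an intact face, or the top height if there is none. Until then the loose faces on $\gamma'$ have a common half-space $E'$, and $X(x')\in\partial E'$. It suffices to show that $X(x)\in E'$. Note that $E$ is constant on a level just below the top, since that level meets no cut other than the trunk.

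If $h(x)\geq z_0$, then $z_0\in\mathcal I$. So $\partial E'$ is the image under $g$ of a supporting plane of longitude $\theta$, by Lemma \ref{lem:intact}, and Lemma \ref{lem:planes} applies.

Let $h(x)<z_0$. If $\gamma$ has an outer point of height at most $h(x')$, the claim follows again from Lemma \ref{lem:outer}. Otherwise, at the height $\max\{h(x),h(x')\}$, the point of $\gamma$ is inner while that of $\gamma'$ is outer. So from there on $\gamma$ lies weakly to the left of $\gamma'$. We check that $E'$ is a value of $E$ along $\gamma$. This is clear if $z_0$ is the top height. If $\gamma'$ crosses a nonhorizontal hinge at $z_0$, then $\gamma$ is in an intact face at that height, where $E=E'$. If that hinge is horizontal, then $\gamma$ is in an intact face just above $z_0$. Just below $z_0$ it is in an intact face, or in the same face as $\gamma'$. In both cases $E'$ occurs in the turn of $E$ at $z_0$. Now $X(x)\in E'$ by Lemma \ref{lem:planes}, and the claim is proved.

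At the end of the rolling motion all lateral faces are loose, and $a_v=\area N_v>0$ off the trunk. So the final position is one-to-one on all of $S_T$, by Propositions \ref{prop:regular} and \ref{prop:criterion}. If there are no caps, then $S_T=P_T$, and we have proved (ii) and (iii).

\subsection{The caps}
We now fix the original polyhedron and work on $P^\lambda$, with $\lambda\to\infty$. The caps shrink but keep their shape.

\begin{lem}\label{lem:caps}
Fix a monotone tree, and consider positions of $P^\lambda$ in which the hinges of the caps are flat, and $R_Fu\to u$ uniformly for all lateral faces. Suppose that, for $y$ in the hinge of a cap and $y'\in S_T$ on the same level, $X(y')-X(y)$ is zero or makes an angle $o(1)$ with the horizontal plane, uniformly. Then for large $\lambda$ no point of a cap outside its hinge has the same image as another point of $P_T$.
\end{lem}
\begin{proof}
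The position changes differences of heights by $o(1)$. So a cap can meet only lateral faces which reach its level. Let $x$ lie in the bottom cap, say, and $X(x)=X(x')$, with $x'$ in such a face. The angles of the cap are fixed and less than $\pi$. So $X(x)=X(y)+w$, where $y$ is in the hinge, and $w$ is zero or points below the horizontal at an angle bounded away from $0$. Also $X(x')=X(y')+w'$, where $y'$ is on the bottom level, and $w'$ is zero or points nearly straight up. Then $w-w'=X(y')-X(y)$ is nearly horizontal, which forces $w=0$.
\end{proof}

For the unfolding along any monotone tree, points of a level differ by $\pm$ a forward vector. So Corollary \ref{cor:net} and Lemma \ref{lem:caps} prove (i).

To finish (ii), first open the hinges of the caps until they are flat. Each cap moves beyond its own level, so there is no collision. Then perform the rolling motion. We need only verify the hypothesis of Lemma \ref{lem:caps} on $y$ and $y'$. It is clear if both are inner or both are outer. Otherwise call the inner one $y_1$ and the outer one $y_2$, and let $m$ be the right end of the inner part of the level. By \eqref{eq:frames} and Lemma \ref{lem:outer},
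$$
X(y_2)-X(y_1)=f-(I+O(\eps))(\bar y_1-\bar m),
$$
where $f=X(y_2)-X(m)$ is forward. Both terms are nearly horizontal. So is their difference, unless $f\neq0$ and the angle between $f$ and $\bar y_1-\bar m$ tends to $0$. Suppose that this happens.

Since $\nn(\theta)$ is an outer normal of the cap at its vertex $\bar m$, the direction of $\bar y_1-\bar m$ must approach $\bt(\theta)$. So must the direction of the edge of the cap which follows $\bar m$. As no face has longitude $0$, it follows that $m$ is not at the end of the level. But $y_1$ precedes $m$. Hence that edge is the last one of the level, and $\bar y_1$ approaches its far end, which is on the trunk, relative to the size of the cap. The hinge is disjoint from the trunk, so it cannot contain $y_1$, and it can contain $y_2$ only if $y_2=m$. Then $f=0$, a contradiction. This completes the proof of Theorem \ref{thm:main}.\qed

\section{Foldings of Doubly Covered Polygons}\label{sec:flat}

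We turn to Theorem \ref{thm:all}. From now on constants may depend on $P$. A small perturbation of $u$ keeps every monotone tree monotone, so we may assume that the vertices have distinct heights. Choose a horizontal unit vector $\nn$ parallel to no face, and put $\bt=u\times\nn$. We will use the linear map
$$
A(u)=u,\qquad A(\bt)=\bt/\lambda,\qquad A(\nn)=\mu\nn,
$$
where $\lambda$ is sufficiently large, and then $\mu>0$ is sufficiently small. There are finitely many trees, so it is enough to treat one monotone tree $T$. We keep the same names for faces and edges after applying $A$.

\subsection{Stages and layers}
Let $p$ be the orthogonal projection onto the \emph{base plane} spanned by $\bt$ and $u$, with coordinates $(\xi,z)$. A face belongs to the \emph{front} or the \emph{back} according as $\langle\nu_F,\nn\rangle$ is positive or negative. Both project homeomorphically onto a convex polygon $\Omega$, which does not depend on $\mu$. Their common boundary is the \emph{rim}. Its edges and vertices correspond to the sides and corners of $\Omega$. The \emph{inner side} of a rim edge $e$ is the open half-plane which is bounded by the line through $p(e)$ and contains the interior of $\Omega$.

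Let $e_1,\dots,e_m$ be the hinges on the rim, in order of increasing height of their upper ends. A tie can occur only between the two rim edges at the top vertex, and then we put the one farther from the root first. By Section \ref{subsec:ascents}, the indices increase along every chain leading to the root. Let $B_k$ be the union of the faces which $e_k$ separates from the root. No point of $B_k$ is higher than the upper end of $e_k$.

Let $r_j$ be the reflection of the base plane in the line through $p(e_j)$. For $0\leq i\leq m$ and $x$ in a face $F$, define $p_i(x)$ by applying to $p(\bar x)$ the reflections $r_j$ with $j\leq i$ and $F\subset B_j$, in order of increasing $j$. The \emph{layer} of $F$ at stage $i$ is its own side, front or back, if the number of these reflections is even, and the opposite side otherwise. Thus $p_i$ describes the doubly covered polygon after $e_1,\dots,e_i$ have been opened flat.

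\subsection{Contacts}
Fix faces $F\subset B_k$ and $F'\not\subset B_k$ whose chain crosses some $e_j$ with $j<k$. We say that they are \emph{pinned} if there is just one such $e_j$, and $F$, $F'$, $e_j$, $e_k$ have a common vertex $w$ in $P$. Then $p(w)$ is the \emph{pin}. Set $Z_i:=p_i(F)\cap p_i(F')$.

\begin{lem}\label{lem:contacts}
For all sufficiently large $\lambda$:
\begin{enumerate}
\item[(i)] Every point of $Z_{k-1}\cup Z_k$, other than a pin, lies on the inner side of $e_k$.
\item[(ii)] If $Z_k$ contains such a point, then $F$ and $F'$ are in opposite layers at stage $k$.
\item[(iii)] If $F$, $F'$ are pinned, then $Z_{k-1}$ consists of the pin alone.
\end{enumerate}
\end{lem}
\begin{proof}
In (iii), one of the two polygons lies in $\Omega$ and the other in $r_j(\Omega)$. So $Z_{k-1}\subset p(e_j)$. If it contained a segment, then $F$, $F'$ would be the two faces at $e_j$, and their chain would not cross $e_k$.

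Rescale $\xi$ by $\lambda$, so that $\Omega$ is fixed. As $\lambda\to\infty$, the map $r_j$ converges to $(\xi,z)\mapsto(2\xi_j(z)-\xi,z)$, where $\xi=\xi_j(z)$ is the line through $p(e_j)$. Statements (i) and (ii) are stable under this limit. For faces which are not pinned, this follows from compactness. For pinned faces, the two convex polygons have the pin as a common vertex for all $\lambda$, and the statements are open conditions on their tangent cones there. So we may work with the limit maps, which preserve height.

Let $x\in F$, $x'\in F'$, and $p_i(x)=p_i(x')=(\xi,z)$, where $i=k-1$ or $k$. One of these points lies in some $B_j$ with $j<k$. So $z$ is below the upper end of $e_k$, unless both points are the top vertex, which is then a pin. We may exclude that case.

Choose paths $\gamma$, $\gamma'$ from $x$, $x'$, parametrized by height, which follow the chains to the root, avoid the cuts after their start, and cross each hinge of these chains once, near its upper end. Hinges whose upper end is the starting point count as crossed at the start. We may arrange that at some height $z_1$, near the upper end of $e_k$, the rim hinges of these chains which have been crossed are exactly those of index at most $i$. Since $e_k$ separates $F$ from $F'$, we may also assume that the paths are disjoint at heights in $(z,z_1]$. At each such height they divide the level curve of $P$ into two arcs.

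The length of the projection of one of these arcs, counted with multiplicity, is a signed sum of the $\xi$-coordinates of its ends and of the rim points on it. A right rim point has coefficient $2$, and a left one has coefficient $-2$. Define the \emph{virtual length} of the arc by the same sum, with two substitutions. For a rim point, use the $\xi$-coordinate at height $z$ of the line through its rim edge. For the end on $\gamma$, use the $\xi$-coordinate of $p(\bar x)$ reflected in the rim hinges which $\gamma$ has crossed so far, and likewise for $\gamma'$.

Just above $z$, the virtual length equals the limit of the projected length, and so is nonnegative. It does not change when an end crosses the rim, since the reflection compensates for the change in the formula. It increases strictly when the arc passes over a rim vertex, because $\Omega$ is convex and that vertex is above $z$. Otherwise it is constant.

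At height $z_1$ both ends have the value $\xi$. If both virtual lengths are positive, then each arc must contain a rim point. So the layers at stage $i$ are opposite, and the virtual lengths are $2(\xi_+-\xi)$ and $2(\xi-\xi_-)$, where $\xi_\pm$ are the values of the right and left rim points. One of these points lies on $e_k$. This gives (i) and (ii) for the point $(\xi,z)$.

Otherwise one arc has virtual length $0$ throughout. It then shrinks, at height $z$, to a point $w=\bar x=\bar x'$, and passes over no rim vertex. We claim that every $e_j$ with $j<k$ on the chain from $F$ to $F'$ contains $w$. This is clear if it is crossed at the start. If not, it is crossed just once, by one of the paths, so it stays in that arc either below or above the crossing. In the first case it must continue down to $w$. In the second case its upper end must be above $z_1$, so $e_j$ and $e_k$ both start at the top vertex. Then $p_i(x')=p(w)$, while $p_i(x)$ is $r_j(p(w))$ or $r_kr_j(p(w))$. Since $r_kr_j$ fixes no point below the top height, the former holds, and again $w\in e_j$.

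It follows that $p_{k-1}(x)=p_{k-1}(x')=p(w)=(\xi,z)$. If $w\in e_k$, this point is a pin. If not, it lies on the inner side of $e_k$ and is moved by $r_k$, so that $i=k-1$. In either case (i) and (ii) hold.
\end{proof}

\section{Proof of Theorem \ref{thm:all}}\label{sec:proof2}

Fix $\lambda$ so large that Lemma \ref{lem:contacts} holds for all pairs of faces, and that Corollary \ref{cor:net} applies to $A(P)$ whenever $\mu\leq1/\lambda$. Choose
$$
0<\mu=\zeta_0\ll\zeta_1\ll\dots\ll\zeta_m\ll1.
$$
More precisely, limits below are taken as $\zeta_m$ and all the ratios $\zeta_{k-1}/\zeta_k$ tend to $0$, with $\lambda$ fixed. We keep the root in place. First we open the rim hinges until they are almost flat, and then we flatten everything.

\subsection{Opening the rim}
In step $k$, for $k=1,\dots,m$, rotate $B_k$ about $e_k$, letting the opening angle $\alpha$ run from $0$ to $\pi-\zeta_k$. This is allowed, since $\delta_{e_k}=\pi-O(\mu)$. After step $k$ the position tends to $p_k$, and each face lies in the graph, over the base plane, of an affine function with coefficients $O(\zeta_k)$. We show by induction that no collision occurs, and that after step $k$:

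\smallskip
\begin{enumerate}
\item[$(L_k)$] \emph{If $x\in F$, $x'\in F'$, and $X(x)-X(x')$ is nonzero and within the angle $1/(k+2)$ of $\nn$, then $F$ is in the front layer and $F'$ is in the back layer.}
\end{enumerate}
\smallskip

\noindent
Condition $(L_0)$ holds because the front and the back are graphs with slopes $O(\mu)$, and the first function is at least as large as the second.

Consider step $k$. If two faces both move or both stay, their relative position is unchanged. For them $(L_k)$ follows from $(L_{k-1})$, since the rotation nearly reverses $\nn$ and exchanges the layers. So let $F\subset B_k$ and $F'\not\subset B_k$. Before the step all faces of $B_k$ are in one layer. By symmetry we may take it to be the back. Points of $B_k$ over the inner side of $e_k$ then start to move in a direction close to $-\nn$.

\emph{Case 1: the chain from $F$ to $F'$ crosses no $e_j$ with $j<k$.} Then both faces begin in their original places on $A(K)$, which lies in a wedge of angle $O(\mu)$ along $e_k$. A point of $F$ at distance $d>0$ from the axis is displaced in the direction $\nu_F$ by at least
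$$
d\big((1-O(\mu))\sin\alpha-O(\mu)(1-\cos\alpha)\big).
$$
This is positive for $0<\alpha\leq\pi-\zeta_k$. So the point is outside $A(K)$, and misses $F'$. At the end of the step, the faces lie in thin, nearly opposite wedges along $e_k$. Differences of their points are then nearly parallel to the base plane, and $(L_k)$ holds for them.

\emph{Case 2: the chain crosses some $e_j$ with $j<k$.} If the faces are pinned, they share the image of the vertex $w$ throughout the step. Suppose that, along a sequence of parameters, they have some other point in common, at an angle $\alpha>0$. In the pinned case, replace the faces by their tangent cones at the common vertex, and rescale to put that point at unit distance from it. Lemma \ref{lem:contacts} holds for these cones as well. After passing to a subsequence, $\alpha$ converges, and the common points converge to a point $y$ which is not a pin.

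If $\lim\alpha\in(0,\pi)$, then the limit of $F$ meets the base plane only on the axis. So $y$ is on the axis and belongs to $Z_k$, contrary to Lemma \ref{lem:contacts}(i).

If $\alpha\to0$, then $y\in Z_{k-1}$. By Lemma \ref{lem:contacts}, the faces are not pinned, and $y$ is on the inner side of $e_k$. So the colliding point of $F$ has moved, during this step, by a nonzero vector whose direction tends to $-\nn$. This contradicts $(L_{k-1})$, because $F$ was in the back layer.

If $\alpha\to\pi$, then $y\in Z_k$, and $y$ is on the inner side of $e_k$, at a distance $d>0$ from the axis. Points of $F$ and of $F'$ which tend to $y$ have $\nn$-coordinates
\begin{equation}\label{eq:heights}
(d+o(1))\sin\alpha+O(\zeta_{k-1})\qquad\text{and}\qquad O(\zeta_{k-1}),
\end{equation}
respectively. As $\sin\alpha\geq\sin\zeta_k$, the first is larger, which is again a contradiction.

It remains to check $(L_k)$ in Case 2. Suppose that at the end of the step a point of $F$ and a point of $F'$ differ by a nonzero vector within $1/(k+2)$ of $\pm\nn$. In the pinned case, rescale so that the farther point is at unit distance from the common vertex. Both faces tend to the base plane, so along a subsequence the two points have the same limit in $Z_k$, which is not a pin. Now $F$ is in the front layer, so $F'$ is in the back layer by Lemma \ref{lem:contacts}(ii). By \eqref{eq:heights}, the point of $F$ has the larger $\nn$-coordinate. This is $(L_k)$.

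\subsection{Flattening}
Next open all rim hinges completely. Then open the remaining hinges by the rule \eqref{eq:rolling}, with the zero meridian through $\bt$. This meridian meets $c_e$ and $N_v$ only for edges and vertices of the rim. For cuts we use the same rule off the rim, and $\alpha_e=\delta_e$ on the rim.

We claim that Proposition \ref{prop:criterion} applies to all these positions. We may assume that the root is in the front, by reversing $\nn$ and $\bt$ if necessary. Throughout, every $\delta_e-\alpha_e$ tends to $0$. So all these positions have the same limit as the unfolding. By Corollary \ref{cor:net}, $R_Fu$, $R_F\bt_F$, and $R_F\nu_F$ are therefore within $O(1/\lambda)+o(1)$ of $u$, $\bt$, and $\nn$. It remains to verify (R2) at a middle vertex $v$ off the trunk.

If $v$ is on the rim, then $Q_v\to\Rot(\nn,\kappa_v)$, where $\kappa_v=\lim\area N_v$ is twice the exterior angle of $\Omega$ at $p(v)$. Since $\kappa_v>0$, the rotation $Q_v$ has a positive angle, and its axis tends to $\nn$. The sum of these angles is $O(1/\lambda)$.

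If $v$ is off the rim, then $N_v$ shrinks to a point. By Lemma \ref{lem:vertex}, $Q_v$ is the identity, or is $\Rot(R_F\nu_F,\area N_v)$, or is the conjugate of $\Rot(q,a_v)\Rot(-\bt(\theta),\ell_v)$ by $R_F(I+o(1))$, for a point $q\in N_v$ of longitude $\theta$. In the last case $q=\nu_F+o(1)$ and $\bt(\theta)=\bt_F+o(1)$. So the axes are as required, while $a_v$ and $\ell_v$ tend to $0$.

Thus every position is one-to-one away from the cuts. The last one is the unfolding, which is simple by Corollary \ref{cor:net}. No opening angle has decreased at any time, so $A(P)$ blooms along $A(T)$.\qed

\end{document}
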